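\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Hel}{\mathrm{Hel}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\Fo}{\mathrm{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
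\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title[Minimax Optimality of F\"ollmer Processes]{Minimax Optimality of F\"ollmer Processes for the Generated Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
A generative diffusion built on a stochastic interpolant can be run with many diffusion coefficients from one estimated drift. Chen and Vanden-Eijnden showed that the path-space Kullback--Leibler (KL) divergence between the exact and estimated dynamics is smallest for the coefficient that gives a F\"ollmer process. That divergence is only an upper bound on the error of the generated distribution. We compute the worst-case error of the generated distribution itself, given a bound on the mean-square drift error at each time. In every dimension and for every admissible coefficient, the worst-case terminal KL divergence equals the path-space value, so the F\"ollmer coefficient is the unique minimax choice. As the dimension grows, we also find the exact worst-case error in every $f$-divergence, and we prove that no sampler of any kind improves on the F\"ollmer process. The only exception is an error bound so small that the estimated drift determines the target exactly, and we characterize when this happens. The last two results are shown to fail in fixed dimension.
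\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Diffusion-based generative models estimate a drift from data and then simulate a stochastic differential equation (SDE). With the exact drift, the amount of noise in this SDE has no effect on the distribution of the output. With an estimated drift it does, and one has to choose it. The usual criterion is the KL divergence between the path measures of the exact and estimated processes, which Girsanov's theorem gives in closed form. In the point-source stochastic interpolant framework, Chen and Vanden-Eijnden \cite{CV} proved that this criterion selects a F\"ollmer process.

The user of a generative model sees only the end of the path. As noted in \cite[Remark 3.4]{CV}, the path-space criterion minimizes an upper bound on the error that matters. The bound can be very loose for a given target, and other coefficients can then do better \cite{Cao,Schaeffer}. We ask whether the F\"ollmer process is nevertheless the best choice for the terminal error when all one knows is the size of the estimation error. We compare it first with the other diffusion coefficients, and then with all ways of turning the estimated drift into a sample.

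\subsection{Setting and main results}

Let $x_\star$ have law $\mu$ on $\R^d$, let $W$ be an independent Wiener process, and consider the interpolant $I_t=\beta_tx_\star+\sigma_tW_t$ with baseline drift
\[
 b_t(x)=\E[\dot\beta_tx_\star+\dot\sigma_tW_t\mid I_t=x].
\]
Each admissible diffusion coefficient $g$ gives a diffusion $X^g$, built from $b$, with $X^g_0=0$ and $X^g_1\sim\mu$. Replacing $b$ by an estimator $\hat b$ gives a process $\hat X^g$. The F\"ollmer coefficient is
\[
 g^\Fo_t=\beta_t\sqrt{-\dot v_t},\qquad v_t=t\sigma_t^2/\beta_t^2 .
\]
Section~\ref{sec:setting} has the definitions. We are given an \emph{error profile} $L$ such that
\begin{equation}\label{eq:profile}
 \E|\hat b_t(I_t)-b_t(I_t)|^2\le L_t\qquad\text{for all }t\in(0,1).
\end{equation}
The path-space KL divergence is then at most
\begin{equation}\label{eq:Kg}
 K_g(L)=\frac12\int_0^1\kappa_t^2L_t\,\rd t,\qquad
 \kappa_t=\frac{g_t^2+(g^\Fo_t)^2}{g_t\,\bigl(\sigma_t^2+(g_t^\Fo)^2\bigr)} .
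\end{equation}
The main theorem of \cite{CV} says that $g^\Fo$ minimizes this expression. We write $K_\Fo=K_{g^\Fo}$. Below, ``worst case'' refers to the supremum over targets and estimators that satisfy \eqref{eq:profile}.

\subsubsection{The terminal KL divergence}

Our first result is that the path-space criterion is exactly the worst-case terminal error.

\begin{theorem}[Terminal KL error; informal, see Theorem~\ref{thm:KL}]
For every dimension $d$, coefficient $g$ and profile $L$, the worst-case value of $\KL(\mu\,\|\,\Law(\hat X^g_1))$ is $K_g(L)$. Hence $g^\Fo$ is minimax, and uniquely so where $L>0$.
\end{theorem}

The worst case is approached by mixtures of two Gaussians. The estimator nearly removes a component of small mass.

\subsubsection{Total variation and other divergences}

Losing a component of small mass costs little in total variation, so other error measures need a different mechanism. For an $f$-divergence $\sD$, set
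\begin{equation}\label{eq:Phi}
 \Phi_\sD(K)=\sup\{\sD(P\|Q):\KL(P\|Q)\le K\},
\end{equation}
where $P,Q$ range over all pairs of probability measures. This is the best bound on $\sD$ that a KL bound can give \cite{HV}. For example, $\Phi_\KL(K)=K$, and $\Phi_\TV(K)\sim\sqrt{K/2}$ as $K\to0$.

\begin{theorem}[All $f$-divergences; informal, see Theorem~\ref{thm:fdiv}]
For every $\sD$, $g$ and $L$, the worst-case value of $\sD(\mu\,\|\,\Law(\hat X^g_1))$ tends to $\Phi_\sD(K_g(L))$ as $d\to\infty$.
\end{theorem}

Thus one coefficient is minimax for all $f$-divergences at once. The proof uses targets with a rare mode whose presence is decided within a short time window, whatever the coefficient $g$. An error made in that window survives to the end.

\subsubsection{Optimality among all samplers}

Call a \emph{sampler} any map from estimators $\hat b$ to probability measures on $\R^d$. This includes state-dependent and matrix-valued coefficients, ODE samplers, predictor--corrector schemes, and procedures of unlimited computational cost.

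\begin{theorem}[All samplers; informal, see Theorem~\ref{thm:all}]
Suppose that $L_t\ge c\,t^m(1-t)^2$ for some $c,m>0$. As $d\to\infty$, the smallest worst-case error of any sampler tends to $\Phi_\sD(K_\Fo(L))$, which the F\"ollmer process attains. For the KL divergence, the F\"ollmer process is also optimal in each fixed dimension, to first order as the error tends to zero. If $L$ has no such lower bound, then $\hat b$ determines $\mu$ and the minimax error is zero.
\end{theorem}

\subsubsection{The role of the dimension}

One might hope that the last two theorems hold in each dimension without a limit. Proposition~\ref{prop:fixed} shows that both fail in every fixed dimension. We do not determine the exact fixed-dimension values in these two cases.

\subsection{Related work}

\subsubsection{Path-space optimal coefficients}

The Girsanov bound for score-based models appears in \cite{Song,Chewi}. Its minimization over the diffusion coefficient goes back to \cite{ABV,SiT}. The link with F\"ollmer processes \cite{Follmer,Lehec} was found in \cite{Forecast} and made rigorous in \cite{CV}. Related optimizations appear in \cite{Lazy,Kernel,WuZhang}. These works minimize a path-space divergence or another upper bound. The upper bounds in our theorems are theirs. Our contribution is the matching lower bounds.

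\subsubsection{Terminal errors and lower bounds}

Cao, Chen, Luo and Zhou \cite{Cao} and Schaeffer, Rosa and Valle \cite{Schaeffer} study how the noise level affects the terminal KL divergence for a given target. They find that the best choice depends on when the error occurs. Khelifa, Turner and Venkataramanan \cite{Khelifa} sharpen the Girsanov bound by discarding the solenoidal part of the error.

The closest lower bound is due to Giapitzakis, Moitra, Risteski and Rohatgi \cite{GMRR}. They assume a score error of at most $\eps^2$ at all times of the Ornstein--Uhlenbeck flow, and improve on the path-space bound under Poincar\'e-type conditions. They also construct two targets with Poincar\'e constant at most $K$ that share an accurate score and are at total variation distance $\gtrsim\min\{1,\eps\sqrt{\min(d,\log K)}\}$. That bound is for one profile and holds up to a constant factor. We obtain exact values for general profiles, divergences and coefficients. We place no restriction on the Poincar\'e constant, so our results do not imply theirs.

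Our constructions rest on the sharp, ``all-or-nothing'' threshold for recovering a sparse signal in Gaussian noise \cite{RXZ,NZ}. Xun and Price \cite{XP} use a related effect, that a random codebook is informative only in a narrow range of noise levels, to bound the number of score queries. We also use Doob's $h$-transform, the relative de Bruijn identity \cite{Verdu}, and Prouhet's moment-matching partition \cite{Prouhet}.

\subsection{Organization}

Section~\ref{sec:setting} fixes the framework and recalls the upper bound. Section~\ref{sec:KL} treats the KL divergence, Section~\ref{sec:fdiv} general $f$-divergences, and Section~\ref{sec:all} arbitrary samplers. Section~\ref{sec:fixed} gives the counterexamples in fixed dimension, and Section~\ref{sec:concl} concludes. Two groups of technical estimates are proved in the appendices.

\section{Generative Diffusions with an Estimated Drift}\label{sec:setting}

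\subsection{Definitions and assumptions}

We write $\gamma_w=\sN(0,w\mathrm I)$, with $\gamma_0=\delta_0$, and we identify measures with their densities when convenient.

\begin{definition}\label{def:main}
The schedules $\beta,\sigma\in C^2([0,1])$ satisfy $\beta_0=0$, $\beta_1=1$, $\sigma_1=0$, $\dot\beta>0$ and $\dot\sigma<0$. We assume $\dot v<0$ on $(0,1)$, which says that $g^\Fo>0$ there.
\begin{itemize}
\item A \emph{target} is the convolution of a compactly supported law with $\gamma_{\eta^2}$, for some $\eta>0$. It is a \emph{unit target} if one can take $\eta=1$.
\item An \emph{estimator} is a Borel field $\hat b_t(x)$ such that $|\hat b_t(0)|$ and the Lipschitz constant of $\hat b_t$ are bounded over $t\in(0,1)$.
\item A coefficient $g\in C([0,1])$ is \emph{admissible} if $g>0$ on $(0,1)$ and the limits of $(g_t^2-\sigma_t^2)/t$ at $0$ and of $g_t^2/\sigma_t$ at $1$ exist and are finite.
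\item A \emph{profile} is a lower semicontinuous function $L:(0,1)\to[0,\infty)$. We write $\cI_d(L)$ for the set of pairs $(\mu,\hat b)$ of a target and an estimator on $\R^d$ that satisfy \eqref{eq:profile}.
\end{itemize}
\end{definition}

This is the framework of \cite{CV}, with enough regularity of the schedules to make $g^\Fo$ admissible. Let $s_v=\nabla\log(\mu*\gamma_v)$. We use the following facts from \cite[Theorems 2.4, 3.1 and 3.2]{CV}. The baseline drift is itself an estimator in the above sense, and
\begin{equation}\label{eq:bscore}
 b_t(x)=\frac{\dot\beta_t}{\beta_t}x+\frac{\sigma_t^2+(g^\Fo_t)^2}{2\beta_t}\,s_{v_t}(x/\beta_t).
\end{equation}
For admissible $g$, the drift
\[
 b^g_t(x)=b_t(x)+\frac{g_t^2-\sigma_t^2}{2t\sigma_t}\cdot\frac{\beta_tb_t(x)-\dot\beta_tx}{\dot\beta_t\sigma_t-\beta_t\dot\sigma_t}
\]
is uniformly Lipschitz. The solution of $\rd X^g_t=b^g_t(X^g_t)\rd t+g_t\rd W_t$ with $X_0^g=0$ has the same marginals as $I_t$. The process $\hat X^g$ is defined by the same formulas with $\hat b$ in place of $b$.

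For an $f$-divergence $\sD$, the two quantities we study are
\begin{align*}
 \cR^\sD_d(g,L)&=\sup_{(\mu,\hat b)\in\cI_d(L)}\sD\bigl(\mu\,\|\,\Law(\hat X^g_1)\bigr),\\
 \cM^\sD_d(L)&=\inf_{\mathsf A}\ \sup_{(\mu,\hat b)\in\cI_d(L)}\sD\bigl(\mu\,\|\,\mathsf A(\hat b)\bigr).
\end{align*}
The infimum runs over all samplers $\mathsf A$, which may depend on $d$ and $L$. All our lower bounds use unit targets. They therefore pass to higher dimensions by appending independent standard Gaussian coordinates whose drift is estimated exactly.

\subsection{Rescaled dynamics and the path-space bound}

Fix an admissible $g$, and put $\Gamma_t=g_t^2/\beta_t^2$ and $\Lambda_t=-\dot v_t$. For $t>0$ the processes $Y_t=X^g_t/\beta_t$ and $\hat Y_t=\hat X^g_t/\beta_t$ satisfy
\begin{align}
 \rd Y_t&=\tfrac12(\Gamma_t+\Lambda_t)\,s_{v_t}(Y_t)\,\rd t+\sqrt{\Gamma_t}\,\rd W_t,\qquad Y_t\sim\mu*\gamma_{v_t},\label{eq:Y}\\
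 \rd\hat Y_t&=\tfrac12(\Gamma_t+\Lambda_t)\,s_{v_t}(\hat Y_t)\,\rd t+\sqrt{\Gamma_t}\,\bigl(u_t(\hat Y_t)\,\rd t+\rd W_t\bigr),\label{eq:Yhat}
\end{align}
where $u_t(y)=\kappa_t(\hat b_t-b_t)(\beta_ty)$. Condition \eqref{eq:profile} becomes
\begin{equation}\label{eq:budget}
 \tfrac12\E|u_t(Y_t)|^2\le k_t:=\tfrac12\kappa_t^2L_t\qquad\text{for all }t\in(0,1).
\end{equation}
The function $k$ is lower semicontinuous and has integral $K_g(L)$. Call $u$ a \emph{control} if it is Borel, vanishes outside a compact time interval in $(0,1)$, and has $|u_t(0)|$ and the Lipschitz constant of $u_t$ bounded in $t$. Every control comes from an estimator. For lower bounds it therefore suffices to find controls that obey \eqref{eq:budget}.

\begin{lemma}[Path-space bound, \cite{CV}]\label{lem:upper}
For every target, estimator and admissible $g$,
\[
 \KL(\mu\,\|\,\Law(\hat X_1^g))\le\frac12\int_0^1\E|u_t(Y_t)|^2\,\rd t .
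\]
In particular $\cR_d^\sD(g,L)\le\Phi_\sD(K_g(L))$ and $\cM_d^\sD(L)\le\Phi_\sD(K_\Fo(L))$.
\end{lemma}

\begin{proof}
By Girsanov's theorem, the KL divergence of the path laws on $[0,1-\delta]$ is the integral on the right, restricted to that interval. Apply data processing at time $1-\delta$. Then let $\delta\to0$ and use weak lower semicontinuity.
\end{proof}

We use the standard properties of $f$-divergences \cite[Chapter 7]{PW}. They are jointly convex, decrease under Markov kernels, are weakly lower semicontinuous, and equal their supremum over finite partitions. Let $\sU$ denote the uniform law on $\Z_q$.

\begin{lemma}\label{lem:finite}
For $0<K\le\infty$, $\Phi_\sD(K)$ is the supremum of $\sD(P\|\sU)$ over all $q\ge2$ and all strictly positive laws $P$ on $\Z_q$ with $\KL(P\|\sU)<K$.
\end{lemma}

\begin{proof}
In \eqref{eq:Phi} we may restrict to finite sets. Mixing both laws with a small amount of the uniform law makes them positive and makes their KL divergence less than $K$. By lower semicontinuity this does not lower the supremum. Both divergences are continuous at positive pairs, so we may take $Q$ rational with denominator $q$. Finally, split each point $x$ into $qQ(x)$ equal parts.
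\end{proof}

\section{The Terminal KL Divergence in Every Dimension}\label{sec:KL}

\begin{theorem}\label{thm:KL}
For every $d\ge1$, every admissible $g$ and every profile $L$,
\[
 \cR^\KL_d(g,L)=K_g(L).
\]
If $K_\Fo(L)<\infty$, then $g$ minimizes $\cR_d^\KL(\cdot,L)$ if and only if $g=g^\Fo$ on $\{L>0\}$.
\end{theorem}

\begin{proof}
The second assertion follows from the first and the identity
\begin{equation}\label{eq:gap}
 K_g(L)=K_\Fo(L)+\frac12\int_0^1\Bigl(\frac{g_t^2-(g_t^\Fo)^2}{g_t(\sigma_t^2+(g^\Fo_t)^2)}\Bigr)^2L_t\,\rd t .
\end{equation}
By Lemma~\ref{lem:upper}, it remains to show that $\cR^\KL_1(g,L)\ge K_0$ whenever $0<K_0<K_g(L)$. We first treat a Gaussian target with a large multiple of the budget. We then make this Gaussian a rare component of a mixture.

\step{Step 1: A Gaussian target with a large error.}
Let $\mu=\gamma_1$ and $w_t=1+v_t$, so that $s_{v_t}(y)=-y/w_t$. Put
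\[
 J_t=\exp\Bigl(-\int_t^1\frac{\Gamma_r+\Lambda_r}{2w_r}\,\rd r\Bigr).
\]
Since $k$ is lower semicontinuous, there is a smooth $\psi\ge0$ with compact support $S\subset(0,1)$, and a $\delta>0$, such that $m=J\sqrt\Gamma\,\psi$ satisfies
\[
 \tfrac12m_t^2\le k_t-2\delta\quad\text{on }S,\qquad\tfrac12\int_0^1m_t^2\,\rd t>K_0 .
\]
For $A,\alpha>0$ set $\chi=1+A\psi$ and
\[
 u_t(y)=\alpha m_t-\frac{\dot\chi_t}{\chi_t\sqrt{\Gamma_t}}\,y .
\]
Fix $0<t_0<\min S$. Equation \eqref{eq:Yhat} gives $\rd(J\chi\hat Y)=J\chi\sqrt\Gamma\,(\alpha m\,\rd t+\rd W)$. Also $\hat Y_{t_0}=Y_{t_0}$ and $J_1\chi_1=1$. Hence the law $\hat\gamma$ of $\hat Y_1$ is Gaussian, and as $A\to\infty$ its mean and variance are
\begin{align*}
 \alpha\int J\chi\sqrt\Gamma\,m\,\rd t&=\alpha\Bigl(A\int m^2\,\rd t+O(1)\Bigr),\\
 J_{t_0}^2w_{t_0}+\int_{t_0}^1J^2\chi^2\Gamma\,\rd t&=A^2\int m^2\,\rd t+O(A).
\end{align*}
The error terms do not depend on $\alpha$. Since $\KL(\gamma_1\|\sN(x,s^2))\ge x^2/(2s^2)$, we can fix $A$ so that
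\begin{equation}\label{eq:gauss}
 \KL(\gamma_1\|\hat\gamma)\ge\alpha^2K_0\qquad\text{for every }\alpha>0 .
\end{equation}
The cost of the linear term does not depend on $\alpha$ either. So we can fix $\alpha>1$ such that
\begin{equation}\label{eq:gausscost}
 \tfrac12\E u_t(Y_t)^2=\tfrac12\alpha^2m_t^2+\frac{\dot\chi_t^2w_t}{2\chi_t^2\Gamma_t}\le\alpha^2(k_t-\delta)\qquad\text{on }S .
\end{equation}
Off $S$ the control vanishes.

\step{Step 2: Dilution.}
Let $p=\alpha^{-2}$. Let $\phi:\R\to[0,1]$ be smooth, supported in $[-\frac12,\frac12]$, and equal to $1$ near $0$. Define
\[
 \mu^R=p\,\sN(0,1)+(1-p)\,\sN(-R,1),\qquad u^R_t(y)=u_t(y)\,\phi(y/R).
\]
By \eqref{eq:gausscost}, the first component contributes at most $k_t-\delta$ to the cost of $u^R$ at time $t\in S$. The contribution of the second tends to zero as $R\to\infty$, uniformly on $S$. Thus \eqref{eq:budget} holds for large $R$.

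Let $\hat\mu^R$ be the resulting terminal law. At time $t_0$ the estimated process has law $p\,\sN(0,w_{t_0})+(1-p)\,\sN(-R,w_{t_0})$, and we follow the two components separately. As $R\to\infty$, the drift in \eqref{eq:Yhat} converges locally uniformly on $[t_0,1]\times\R$ to the drift of Step~1. Recentered at $-R$, it converges locally uniformly to the exact drift for $\gamma_1$. Both limits are Lipschitz. By localization and Gr\"onwall's lemma, the terminal law of the first component converges to $\hat\gamma$, and that of the second escapes to $-\infty$. Hence $\mu^R\to p\gamma_1$ and $\hat\mu^R\to p\hat\gamma$ vaguely. The formula
\[
 \KL(P\|Q)=\sup_{h\in C_c(\R)}\Bigl\{\int h\,\rd P-\int(e^h-1)\,\rd Q\Bigr\}
\]
and \eqref{eq:gauss} now give $\liminf_{R\to\infty}\KL(\mu^R\|\hat\mu^R)\ge p\,\KL(\gamma_1\|\hat\gamma)\ge K_0$.
\end{proof}

\begin{remark}
The proof of $\cR_d^\KL(g,L)=K_g(L)$ does not use the sign of $\dot v$. It applies to non-monotone schedules once $(g^\Fo_t)^2$ is read as $-\beta_t^2\dot v_t$ in \eqref{eq:Kg} and \eqref{eq:bscore}.
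\end{remark}

\section{Exact Worst-Case Error in Every $f$-Divergence}\label{sec:fdiv}

\begin{theorem}\label{thm:fdiv}
For every $f$-divergence $\sD$, every admissible $g$ and every profile $L$,
\[
 \lim_{d\to\infty}\cR^\sD_d(g,L)=\Phi_\sD(K_g(L)).
\]
\end{theorem}

By \eqref{eq:gap}, $g^\Fo$ minimizes this limit for every $\sD$. When $K_\Fo(L)<\infty$ and $\Phi_\sD$ is strictly increasing, it is the only minimizer on $\{L>0\}$. This covers total variation and the squared Hellinger distance. Indeed $\Phi_\sD$ is concave and nondecreasing, and in these two cases it stays below its supremum for finite $K$.

Data processing loses nothing when the path likelihood ratio is a function of the endpoint, that is, for an $h$-transform. The difficulty is to find $h$-transforms whose cost is spread over time as \eqref{eq:budget} prescribes.

\subsection{Terminal reweightings}

Let $(\cF_t)$ be the filtration of $W$. For bounded Borel $\varphi$, write
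\[
 M_t=\E[\varphi(Y_1)\mid\cF_t]=M_0+\int_0^t\zeta_r\cdot\rd W_r .
\]
We call $V_t=\E|\zeta_t|^2$ the \emph{variance profile} of $(\mu,\varphi)$. Its integral is the variance of $\varphi$ under $\mu$.

\begin{lemma}\label{lem:steer}
Suppose that $C^{-1}\le\varphi\le C$ and $\int\varphi\,\rd\mu=1$, and let $k^\varphi_t=\frac12\E|\zeta_t/M_t|^2$. For every $\delta>0$ there is a control obeying \eqref{eq:budget} such that
\[
 \KL\bigl(\varphi\mu\,\|\,\Law(\hat Y_1)\bigr)\le C\int_0^1(k^\varphi_t-k_t)_+\,\rd t+\delta .
\]
\end{lemma}

\begin{proof}
For $r>0$ and $t+r\le1$,
\[
 r^{-1}\E[\varphi(Y_1)(W_{t+r}-W_t)\mid\cF_t]=\E\Bigl[r^{-1}\int_t^{t+r}\zeta_s\,\rd s\Bigm|\cF_t\Bigr].
\]
The left side is a function of $Y_t$ by the Markov property. The right side tends to $\zeta_t$ in $L^2(\rd t\otimes\bP)$ as $r\to0$. Hence $\zeta_t/M_t=u^\varphi_t(Y_t)$ almost everywhere, for some Borel field $u^\varphi$.

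Approximate $u^\varphi$ in $L^2(\rd t\otimes\Law(Y_t))$ by $u'\in C_c^\infty((0,1)\times\R^d;\R^d)$, with cost $k'_t=\frac12\E|u'_t(Y_t)|^2$. The control $u=\min(1,\sqrt{k/k'})\,u'$ obeys \eqref{eq:budget}, and
\[
 \tfrac12\E|(u_t-u'_t)(Y_t)|^2=(\sqrt{k'_t}-\sqrt{k_t})_+^2\le(k'_t-k_t)_+ .
\]
For $u'$ close enough to $u^\varphi$, it follows that
\[
 \tfrac12\E\int_0^1|(u_t-u_t^\varphi)(Y_t)|^2\,\rd t\le\int_0^1(k_t^\varphi-k_t)_+\,\rd t+\delta/C .
\]
Let $\bP^u$ be the Girsanov tilt of $\bP$ by $u$, and let $\bP^\varphi=M_1\bP$, which is the tilt by $u^\varphi$. Under these two measures $Y_1$ has laws $\Law(\hat Y_1)$ and $\varphi\mu$ respectively. Finally,
\[
 \KL(\bP^\varphi\|\bP^u)=\tfrac12\E\Bigl[M_1\int_0^1|(u_t-u^\varphi_t)(Y_t)|^2\,\rd t\Bigr],
\]
and $M_1\le C$.
\end{proof}

We will compare exact martingales with explicit approximations. Let $N$ be a bounded adapted process on $[t_0,1]$ with $\rd N=Z\cdot\rd W+R\,\rd t$ and $\E\int(|Z|^2+|R|)\,\rd t<\infty$. Let $M_t=\E[N_1\mid\cF_t]$ have integrand $\zeta$. It\^o's formula for $(M-N)^2$, which vanishes at time $1$, gives
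\begin{equation}\label{eq:compare}
 \E(M_s-N_s)^2+\E\int_s^1|\zeta_t-Z_t|^2\,\rd t=2\,\E\int_s^1(M_t-N_t)R_t\,\rd t,\qquad s\in[t_0,1].
\end{equation}

\subsection{Targets with a prescribed variance profile}

\begin{lemma}\label{lem:rare}
Let $T\in(0,1)$. For large $a$ there are unit targets on $\R$, bounded functions, and numbers $p=p(a)>0$, whose variance profiles $V^a$ satisfy
\[
 \lim_{a\to\infty}\frac1p\int_0^1\psi_tV^a_t\,\rd t=\psi_T
\]
for every $\psi\in L^\infty(0,1)$ that has $T$ as a Lebesgue point.
\end{lemma}

\begin{proof}
Let $\omega_t=1/(1+v_t)$, so that $\dot\omega=\Lambda\omega^2$. Take
\[
 \mu=(1-p)\,\sN(0,1)+p\,\sN(a,1),\qquad\frac p{1-p}=e^{-\omega_Ta^2/2}.
\]
We work on $[t_0,1]$ with $t_0=T/2$. The constants $c,C>0$ do not depend on $a$ or $t$.

\step{Step 1: An approximate martingale.}
The posterior log-odds and posterior probability of the rare component, given $Y_t$, are
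\[
 \Xi_t=\tfrac12a^2(\omega_t-\omega_T)+a\omega_t(Y_t-a),\qquad\pi_t=\frac1{1+e^{-\Xi_t}} .
\]
The score is $s_{v_t}(Y_t)=\omega_t(a\pi_t-Y_t)$. With $\lambda=\Gamma_T/\Lambda_T$, define
\[
 \Theta(x)=1-(1+e^x)^{-1/\lambda},\qquad N_t=\Theta(\Xi_t).
\]
At $x=\Xi_t$ we have
\[
 \Theta'=\lambda^{-1}\pi_t(1+e^x)^{-1/\lambda},\qquad\Theta''=\bigl(1-(1+\lambda^{-1})\pi_t\bigr)\Theta' .
\]
By \eqref{eq:Y} and It\^o's formula, $\rd N=Z\,\rd W+R\,\rd t$ with $Z=a\omega\sqrt\Gamma\,\Theta'$ and
\[
 R=\omega^2\Theta'\Bigl[\Lambda\Bigl(aY-\frac{a^2}2\Bigr)+\frac{\Gamma+\Lambda}2\,a\,(a\pi-Y)+\frac\Gamma2a^2\Bigl(1-\pi-\frac\pi\lambda\Bigr)\Bigr].
\]
Collecting terms gives $R=R^{(1)}+R^{(2)}$, where
\[
 R^{(1)}=\tfrac12a\omega^2(\Lambda-\Gamma)(Y-a)\,\Theta',\qquad R^{(2)}=\tfrac12a^2\omega^2(\Lambda-\Gamma/\lambda)\,\pi\,\Theta' .
\]

\step{Step 2: Gaussian estimates.}
For any $G\ge0$ we have $\E\,G(Y_t)=p\,\E^a[G(Y_t)/\pi_t]$. Here $\E^a$ is the expectation when $Y_t=a+z/\sqrt{\omega_t}$ with $z$ standard normal, so that
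\[
 \Xi_t=\bar\Xi_t+a\sqrt{\omega_t}\,z,\qquad\bar\Xi_t=\tfrac12a^2(\omega_t-\omega_T).
\]
Weighted by $1+z^2$, the density of $\Xi_t$ at $x$ is at most $Ca^{-1}e^{-|x-\bar\Xi_t|/a}$. Moreover $|\bar\Xi_t|\ge ca^2|t-T|$, because $\omega$ is strictly increasing and $\dot\omega_T>0$. So if $\Psi\ge0$ decays exponentially at $\pm\infty$, then for large $a$
\[
 \E^a[(1+z^2)\Psi(\Xi_t)]\le Ca^{-1}e^{-ca|t-T|}.
\]
Both $\Theta'^2/\pi$ and $\Theta'$ decay exponentially as functions of $\Xi_t$. Hence
\begin{equation}\label{eq:rare}
\begin{aligned}
 \E Z_t^2+\E(R^{(1)}_t)^2&\le Cp\,ae^{-ca|t-T|},\\
 \E|R^{(2)}_t|&\le Cp\,|\Lambda_t-\Gamma_t/\lambda|\,ae^{-ca|t-T|}.
\end{aligned}
\end{equation}
Next, $\E N_t^2=p\,\E^a[\Theta^2/\pi_t]$. The function $\Theta^2/\pi$ is bounded, and it tends to $0$ at $-\infty$ and to $1$ at $+\infty$. Therefore
\[
 \E N_t^2\le Cp,\qquad\E N_{t_0}^2=o(p),\qquad\E N_1^2=p(1+o(1)).
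\]
Also $\E N_1\le C\,\E\pi_1=Cp$.

\step{Step 3: The exact martingale.}
Take $\varphi(Y_1)=N_1$. Then $|M-N|\le1$ and $\E(M_t-N_t)^2\le Cp$. Bound the $R^{(1)}$ term in \eqref{eq:compare} by the Cauchy--Schwarz inequality, and the $R^{(2)}$ term in $L^1$. The continuous function $\Lambda-\Gamma/\lambda$ vanishes at $T$, so \eqref{eq:rare} gives
\[
 \E(M_{t_0}-N_{t_0})^2+\E\int_{t_0}^1(\zeta_t-Z_t)^2\,\rd t\le Cp\,a^{-1/2}+o(p)=o(p).
\]
In particular $\int_0^{t_0}V^a\le\E M_{t_0}^2=o(p)$. Thus $V^a$ is within $o(p)$ in $L^1$ of $\mathbf 1_{[t_0,1]}\E Z^2$. Its integral is $\mathrm{Var}(N_1)=p(1+o(1))$. Using \eqref{eq:rare} again,
\[
 \Bigl|\frac1p\int_0^1\psi_tV_t^a\,\rd t-\psi_T\Bigr|\le C\int_0^1|\psi_t-\psi_T|\,ae^{-ca|t-T|}\,\rd t+o(1).
\]
This tends to zero at a Lebesgue point.
\end{proof}

\begin{proposition}\label{prop:dense}
The variance profiles of unit targets, over all dimensions, are dense in the nonnegative functions of $L^1(0,1)$.
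\end{proposition}

\begin{proof}
These profiles form a convex cone. Indeed, $\varphi$ can be rescaled, and for a product target the blocks of $Y$ are independent, so the profile of $\varphi_1(y_1)+\varphi_2(y_2)$ is the sum of the two profiles. Suppose that some $V^*\ge0$ lies outside the closure of the cone. By the Hahn--Banach theorem there is $\psi\in L^\infty$ with $\int\psi V^*<0$ and $\int\psi V\ge0$ for every profile $V$. Lemma~\ref{lem:rare} then gives $\psi\ge0$ almost everywhere, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fdiv}}

The upper bound is Lemma~\ref{lem:upper}. For the lower bound we may assume $K_g(L)>0$.

\step{Step 1: A model pair on the line.}
Take $P\ne\sU$ as in Lemma~\ref{lem:finite}. Cut $\R$ into intervals of $\gamma_1$-mass $P(\theta)$, $\theta\in\Z_q$, ordered so that the step function $f$ with values $\sU(\theta)/P(\theta)$ is nondecreasing. The pair $(\gamma_1,f\gamma_1)$ has the same divergences as $(P,\sU)$. Mollifying and renormalizing $f$ changes these divergences arbitrarily little. It therefore suffices to prove
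\[
 \liminf_{d\to\infty}\cR^\sD_d(g,L)\ge\sD(\gamma_1\|f\gamma_1)
\]
when $f$ is smooth, nondecreasing and nonconstant, is bounded above and away from zero, has bounded derivatives, and satisfies $\int f\,\rd\gamma_1=1$ and $K_0:=\KL(\gamma_1\|f\gamma_1)<K_g(L)$.

With $z$ standard normal, put
\[
 F(\tau,x)=\E f(x+\sqrt{1-\tau}\,z),\qquad j(\tau)=\tfrac12\E\bigl[(F_x/F)^2(\tau,\sqrt\tau z)\bigr].
\]
The function $j$ is continuous and positive on $[0,1]$. It\^o's formula for $\log F$ along a Brownian motion gives $\int_0^1j=K_0$. Choose a measurable $k'$ with $0\le k'\le k$ and $\int k'=K_0$, and define $\tau_t$ by $\int_0^{\tau_t}j=\int_0^tk'$. Then $\tau$ is absolutely continuous, $\tau_0=0$, $\tau_1=1$, and $\dot\tau_t\,j(\tau_t)=k'_t$.

\step{Step 2: A nearly Brownian statistic.}
By Proposition~\ref{prop:dense} there are unit targets $\mu_i$ and centered bounded functions $\varphi_i$ whose variance profiles tend to $\dot\tau$ in $L^1$. Use the target $\mu_i^{\otimes n_i}$. Let $B_t$ be $n_i^{-1/2}$ times the sum of the $n_i$ independent martingales associated with $\varphi_i$. Then $B_1$ is a function of $Y_1$. Write $\rd\langle B\rangle_t=\bar V_t\,\rd t$. By the law of large numbers and dominated convergence, we can choose $n_i$ so that
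\begin{equation}\label{eq:LLN}
 \E\int_0^1|\bar V_t-\dot\tau_t|\,\rd t\to0\qquad\text{as }i\to\infty .
\end{equation}
It\^o's formula for $\exp(\mathrm i\xi B_t+\xi^2\tau_t/2)$ then shows that $B_t$ converges in law to $\gamma_{\tau_t}$ for each $t$.

\step{Step 3: The cost of reweighting by $f(B_1)$.}
Apply \eqref{eq:compare} to $N_t=F(\tau_t,B_t)$ and $M_t=\E[f(B_1)\mid\cF_t]$. Here $|Z|^2=F_x^2\bar V$ and $R=\frac12F_{xx}(\bar V-\dot\tau)$. By \eqref{eq:LLN},
\[
 \sup_t\E(M_t-N_t)^2+\E\int_0^1|\zeta_t-Z_t|^2\,\rd t\to0 .
\]
It follows that
\[
 \E\int_0^1|Z_t|^2(M_t-N_t)^2\,\rd t\le C\,\E\int_0^1|\bar V_t-\dot\tau_t|\,\rd t+C\sup_t\E(M_t-N_t)^2\to0 .
\]
Since $M$ and $N$ are bounded below, $\zeta/M-Z/N\to0$ in $L^2(\rd t\otimes\bP)$. By Step~2,
\[
 \tfrac12\E|Z_t/N_t|^2=\tfrac12\E\bigl[(F_x/F)^2(\tau_t,B_t)\,\bar V_t\bigr]\longrightarrow\dot\tau_t\,j(\tau_t)=k'_t\qquad\text{in }L^1(\rd t).
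\]
So $\varphi=f(B_1)/\E f(B_1)$ satisfies $\int(k^\varphi-k)_+\to0$, and it is bounded above and below uniformly in $i$.

By Lemma~\ref{lem:steer} and Pinsker's inequality, there are controls obeying \eqref{eq:budget} whose terminal laws are within $o(1)$ of $\varphi\,\mu_i^{\otimes n_i}$ in total variation. The statistic $B_1$ converges in law to $\gamma_1$ under the target, and to $f\gamma_1$ under these terminal laws. Data processing and lower semicontinuity of $\sD$ finish the proof.\qed

\section{Optimality Among All Samplers}\label{sec:all}

The map $t\mapsto v_t$ is a bijection from $(0,1)$ onto $(0,\infty)$. An estimator $\hat b$ defines a score estimate $\hat s$ through \eqref{eq:bscore}, and \eqref{eq:profile} is equivalent to
\begin{equation}\label{eq:ell}
 \int|\hat s_v-s_v|^2\,\rd(\mu*\gamma_v)\le\ell(v)\quad\text{for all }v>0,\qquad
 \ell(v_t)=\frac{4\beta_t^2L_t}{(\sigma_t^2+(g_t^\Fo)^2)^2}.
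\end{equation}
A change of variables gives
\begin{equation}\label{eq:KF}
 K_\Fo(L)=\frac12\int_0^\infty\ell(v)\,\rd v .
\end{equation}
This is the schedule invariance of \cite[Theorem 4.1]{CV}, except that the formula printed there is larger by a factor of $2$. We have $\ell(v_t)\asymp t^2(1-t)^{-2}L_t$ and $1+v_t\asymp1/t$. So the condition
\begin{equation}\label{eq:P}
 \ell(v)\ge c\,(1+v)^{-m}\quad\text{for all }v>0,\text{ for some $c>0$ and some integer $m\ge1$,}
\end{equation}
holds exactly when $L_t\ge c'\,t^{m'}(1-t)^2$ for some $c',m'>0$.

\begin{theorem}\label{thm:all}
Let $L$ be a profile and $\sD$ an $f$-divergence.
\begin{itemize}
\item[(i)] If \eqref{eq:P} holds, then $\lim_{d\to\infty}\cM_d^\sD(L)=\Phi_\sD(K_\Fo(L))$.
\item[(ii)] If \eqref{eq:P} holds, then $\lim_{\eps\to0}\eps^{-1}\cM_d^\KL(\eps L)=K_\Fo(L)$ for every $d\ge1$.
\item[(iii)] If \eqref{eq:P} fails, then each estimator is compatible with at most one target, and $\cM^\sD_d(L)=0$ for every $d\ge1$.
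\end{itemize}
\end{theorem}

For (i) and (ii) we build $q$ targets that are all compatible with one estimator. For compactly supported laws $\mu,\nu$ and $w>0$, write
\begin{gather*}
 H_{\mu,\nu}(w)=\KL(\mu*\gamma_w\|\nu*\gamma_w),\qquad\chi^2_{\mu,\nu}(w)=\chi^2(\mu*\gamma_w\|\nu*\gamma_w),\\
 \mathrm{FI}_{\mu,\nu}(w)=\int\Bigl|\nabla\log\frac{\mu*\gamma_w}{\nu*\gamma_w}\Bigr|^2\rd(\mu*\gamma_w).
\end{gather*}
The relative de Bruijn identity \cite{Verdu} states that $H'_{\mu,\nu}=-\frac12\mathrm{FI}_{\mu,\nu}$. This fixes the total score error. The work is to place that error under $\ell$ at every noise level.

\subsection{A label that appears at a single noise level}

Fix a strictly positive law $P$ on $\Z_q$ with $K_0=\KL(P\|\sU)>0$, an integer $r\ge2$, and $A\ge1$. For $\theta\in\Z_q$ let $\xi_\theta$ be uniform on the integers in $[0,q^r)$ whose base-$q$ digits sum to $\theta$ modulo $q$. These sets are disjoint. Any $r-1$ of the $r$ digits of $\xi_\theta$ are independent and uniform, so the moments of $\xi_\theta$ of order less than $r$ do not depend on $\theta$. This is Prouhet's construction \cite{Prouhet}.

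For large $a$ put $p=e^{-a^2/2}$ and
\[
 G_\theta=(1-p)\,\delta_0+p\,\Law(a+\sqrt a\,\xi_\theta).
\]
Let $n$ be either $1$ or $\lceil A/p\rceil$. Let $\bar p=1-(1-p)^n$ be the probability that some coordinate is nonzero under $G_\theta^{\otimes n}$. On $\R^n$ define
\[
 \mu_j=\sum_\theta P(\theta-j)\,G_\theta^{\otimes n}\quad(j\in\Z_q),\qquad\nu=\frac1q\sum_\theta G_\theta^{\otimes n}.
\]
The density $\rd\mu_j/\rd\nu$ lies between $q\min P$ and $q$. The next two lemmas are proved in Appendix~\ref{app:code}.

\begin{lemma}\label{lem:code}
For either choice of $n$ and every $j$, the following hold as $a\to\infty$.
\begin{itemize}
\item[(a)] There is a decoder $\R^n\to\Z_q\cup\{*\}$ that maps $G_\theta^{\otimes n}*\gamma_w$ to $\bar p\,\delta_\theta+(1-\bar p)\,\delta_*+o(\bar p)$, uniformly in $w\le w_0$ for each $w_0<1$.
\item[(b)] The ratio $H_{\mu_j,\nu}(w)/(\bar pK_0)$ is at most $1$. It tends to $1$ for $w<1$ and to $0$ for $w>1$.
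\item[(c)] $\sup_{w\ge4}w^r\chi^2_{\mu_j,\nu}(w)=o(\bar p)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:tail}
If $\mu,\nu$ are compactly supported on $\R^n$ and $C^{-1}\le\rd\mu/\rd\nu\le C$, then
\[
 \mathrm{FI}_{\mu,\nu}(w)\le C'w^{-1}\chi^2_{\mu,\nu}(w/2)^{1/2},
\]
where $C'$ depends only on $C$ and $n$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:all}}

The upper bounds in (i) and (ii) are in Lemma~\ref{lem:upper}. Assume \eqref{eq:P}, take $P$ with $0<K_0<K_\Fo(L)$, and let $r=2m$. By \eqref{eq:KF} and lower semicontinuity, there are $\delta>0$ and a continuous probability density $\varpi$, supported in some $[\tau_-,\tau_+]\subset(1,\infty)$, such that
\[
 2K_0\,\varpi(w)\le(1-2\delta)\,\ell(w-1)\qquad\text{for all }w>1 .
\]

\step{Step 1: Averaging over scales.}
Fix $j$, and abbreviate $H=H_{\mu_j,\nu}$ and $\mathrm{FI}=\mathrm{FI}_{\mu_j,\nu}$. Dilating both laws by $\sqrt\tau$ replaces $\mathrm{FI}(w)$ by $\tau^{-1}\mathrm{FI}(w/\tau)$. By de Bruijn's identity, the average over $\tau$ is
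\[
 \overline{\mathrm{FI}}(w):=\int\tau^{-1}\mathrm{FI}(w/\tau)\,\varpi(\tau)\,\rd\tau=2\int_0^\infty\frac{\varpi(w/x)}x\,\bigl(-\rd H(x)\bigr).
\]
By Lemma~\ref{lem:code}(b), the measure $-\rd H/(\bar pK_0)$ converges weakly to $\delta_1$. The integrands for $1\le w\le4\tau_+$ are bounded and equicontinuous. So $\overline{\mathrm{FI}}(w)=2\bar pK_0\varpi(w)+o(\bar p)$, uniformly in that range. For $w\ge4\tau_+$, Lemma~\ref{lem:code}(c) gives $\overline{\mathrm{FI}}(w)\le CH(w/\tau_+)=o(\bar p)\,w^{-r}$. Together with \eqref{eq:P}, this shows that for all large $a$
\begin{equation}\label{eq:avg}
 \overline{\mathrm{FI}}(w)\le(1-\delta)\,\bar p\,\ell(w-1)\qquad\text{for all }w>1 .
\end{equation}

\step{Step 2: A mixture of separated copies.}
Keep such an $a$ fixed. Approximate $\varpi$ by a finite law $\sum_i\alpha_i\delta_{\tau_i}$ on $[\tau_-,\tau_+]$. Let $\mu_j^R$ and $\nu^R$ be the mixtures, with weights $\alpha_i$, of the images of $\mu_j$ and $\nu$ under $x\mapsto\sqrt{\tau_i}\,x+iRe_1$. We claim that for a fine enough approximation and then for $R$ large enough,
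\begin{equation}\label{eq:compatible}
 \mathrm{FI}_{\mu_j^R,\nu^R}(w)\le\bar p\,\ell(w-1)\qquad\text{for all $w>1$ and all $j$.}
\end{equation}

First consider large $w$. Joint convexity of $\chi^2$, Lemma~\ref{lem:code}(c) and Lemma~\ref{lem:tail} bound the left side by $C_aw^{-m-1}$ for $w\ge8\tau_+$. The constant does not depend on $R$ or on the approximation. By \eqref{eq:P}, there is thus a $\bar w$, also independent of these, such that \eqref{eq:compatible} holds for $w\ge\bar w$.

Now let $w\in[1,\bar w]$. Near the $i$th copy, the scores of $\mu_j^R*\gamma_w$ and $\nu^R*\gamma_w$ converge to those of that copy as $R\to\infty$, locally uniformly in $w$ and in the recentered position. Both scores have bounded fourth moments under $\mu_j^R*\gamma_w$. This is because each is a conditional expectation of the Gaussian noise, and $\mu_j^R\le q\,\nu^R$. Hence
\[
 \mathrm{FI}_{\mu_j^R,\nu^R}(w)\longrightarrow\sum_i\alpha_i\tau_i^{-1}\mathrm{FI}(w/\tau_i)\qquad\text{uniformly on }[1,\bar w].
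\]
Since $\mathrm{FI}$ is continuous, the sum tends uniformly to $\overline{\mathrm{FI}}(w)$ as the approximation is refined. The slack in \eqref{eq:avg} is at least $\delta\bar p\,c\,\bar w^{-m}$ and absorbs both errors. This proves the claim.

Let $\hat b$ be the exact baseline drift of the unit target $\nu^R*\gamma_1$. By \eqref{eq:ell} and \eqref{eq:compatible}, the pairs $(\mu_j^R*\gamma_1,\hat b)$ belong to $\cI_n(\bar pL)$ for all $j\in\Z_q$.

\step{Step 3: No output is close to all these targets.}
Given a point $y$, read off $i$ from its first coordinate, and apply the decoder of Lemma~\ref{lem:code}(a) to $(y-iRe_1)/\sqrt{\tau_i}$. By enlarging $R$ we make the probability of misreading $i$ as small as we like. The remaining noise has variance $1/\tau_i\le1/\tau_-<1$. So the $j$th target is mapped to $\bar p\,P(\cdot-j)+(1-\bar p)\delta_*+o(\bar p)$.

The output $\mathsf A(\hat b)$ of a sampler does not depend on $j$. Decode both laws, shift the labels by $-j$, and average over $j$. Data processing and joint convexity give
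\[
 \max_j\sD\bigl(\mu_j^R*\gamma_1\,\|\,\mathsf A(\hat b)\bigr)\ge\sD(\bar P\|\bar Q).
\]
Here $\bar P=\bar pP+(1-\bar p)\delta_*+o(\bar p)$, and $\bar Q$ gives equal mass to all the labels in $\Z_q$.

For (i), take $n=\lceil A/p\rceil$, so that $\bar p\to1-e^{-A}$. Replacing the symbol $*$ by a uniform label gives
\[
 \sD(\bar P\|\bar Q)\ge\sD\bigl(\bar pP+(1-\bar p)\sU+o(1)\,\big\|\,\sU\bigr).
\]
Let $a\to\infty$ and then $A\to\infty$. This yields $\liminf_d\cM_d^\sD(L)\ge\sD(P\|\sU)$, and Lemma~\ref{lem:finite} gives (i).

For (ii), take $n=1$ and choose $a$ so that $\bar p=p=\eps$. The chain rule gives
\[
 \KL(\bar P\|\bar Q)\ge\bar P(\Z_q)\,\KL\bigl(\bar P(\cdot\mid\Z_q)\,\|\,\sU\bigr)=\eps\,(K_0+o(1)).
\]
Since $K_0$ can be taken arbitrarily close to $K_\Fo(L)$, this proves (ii).

\step{Step 4: Identifiability.}
If \eqref{eq:P} fails, there are $v_n>0$ with $\ell(v_n)\le n^{-1}(1+v_n)^{-n}$. Passing to a subsequence, we may assume $v_n\to v\in[0,\infty]$. Let $\mu$ and $\mu'$ be compatible with the same estimator.

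Suppose $v<\infty$. The densities of $\mu*\gamma_{v_n}$ and $\mu'*\gamma_{v_n}$ converge locally uniformly, with their gradients, to positive limits. By \eqref{eq:ell} the two limits have the same score. So $\mu*\gamma_v=\mu'*\gamma_v$, and $\mu=\mu'$.

Suppose $v=\infty$, and put $\epsilon=v_n^{-1/2}$. The image of $\mu*\gamma_{v_n}$ under $y\mapsto\epsilon y$ has density $\gamma_1(x)\,G_\mu(x,\epsilon)$, where
\[
 G_\mu(x,\epsilon)=\int e^{\epsilon x\cdot y-\epsilon^2|y|^2/2}\,\mu(\rd y).
\]
This function is smooth. Its Taylor coefficient of order $i$ at $\epsilon=0$ is $\sum_{|\alpha|=i}\mathrm{He}_\alpha(x)\int y^\alpha\rd\mu/\alpha!$, with $\mathrm{He}_\alpha$ the Hermite polynomials. Assume that the moments of $\mu$ and $\mu'$ first differ at order $i\ge1$. Then on the unit ball
\[
 \nabla\log G_\mu-\nabla\log G_{\mu'}=\epsilon^i\,\nabla\Pi+O(\epsilon^{i+1})
\]
for a nonconstant polynomial $\Pi$. Both rescaled densities are bounded below on that ball. So \eqref{eq:ell} implies $v_n\,\ell(v_n)\ge c\,v_n^{-i}$ for large $n$, contradicting the choice of $v_n$. Thus all moments agree. Targets have Gaussian tails, so $\mu=\mu'$.

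The sampler that returns the unique compatible target has error zero, which proves (iii).\qed

\begin{corollary}
Let $\beta_t=t$, $\sigma_t=1-t$ and $L_t=\eps(1-t)$. In every dimension, the worst-case terminal KL divergence is $3\eps/4$ for $g^\Fo_t=\sqrt{1-t^2}$ and is infinite for the baseline $g_t=1-t$. No sampler guarantees less than $3\eps/4$ in all dimensions.
\end{corollary}

\begin{proof}
Here $K_\Fo(L)=\frac12\int_0^1\frac{1+t}{1-t}L_t\,\rd t$ and $K_\sigma(L)=\frac12\int_0^1(1-t)^{-2}L_t\,\rd t$. Apply Theorems~\ref{thm:KL} and~\ref{thm:all}.
\end{proof}

\section{Failure in Fixed Dimension}\label{sec:fixed}

The limits in Theorems~\ref{thm:fdiv} and~\ref{thm:all} cannot be dropped.

\begin{proposition}\label{prop:fixed}
Fix $d\ge1$ and a profile $L$ with $0<K_\Fo(L)<\infty$.
\begin{itemize}
\item[(a)] If $L$ has compact support in $(0,1)$, there is $c>0$ such that, for all $\eps\in(0,1]$,
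\[
 \inf_g\cR_d^\TV(g,\eps L)\le\eps K_\Fo(L),\qquad\cR_d^\TV(g^\Fo,\eps L)\ge c\sqrt\eps .
\]
So for small $\eps$ the F\"ollmer coefficient is not minimax in total variation.
\item[(b)] If $\ell(v)>d/v$ for some $v>0$, then $\cM_d^\KL(L)<\cR_d^\KL(g^\Fo,L)$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is proved in Appendix~\ref{app:fixed}. For (b), lower semicontinuity gives a nondegenerate compact interval on which $\ell(v)>d/v$. Every target satisfies $\int|s_v|^2\,\rd(\mu*\gamma_v)\le d/v$. Replace $\hat s_v$ by $0$ on that interval and run the F\"ollmer sampler. By Lemma~\ref{lem:upper}, its error is at most $K_\Fo(L)$ minus half the integral of $\ell(v)-d/v$ over the interval. By Theorem~\ref{thm:KL}, $\cR_d^\KL(g^\Fo,L)=K_\Fo(L)$.
\end{proof}

In (a), the better coefficient injects a large amount of noise just after the errors have occurred. Cao et al.\ \cite{Cao} analyzed this effect for a fixed strongly log-concave target. Part (a) shows that it is uniform over all targets of a given dimension. Theorem~\ref{thm:fdiv} shows that it is not uniform in the dimension.

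\section{Conclusions}\label{sec:concl}

The path-space criterion of \cite{CV} equals the worst-case KL error of the generated distribution, for each diffusion coefficient and in each dimension. In high dimension it also determines the worst-case error in every $f$-divergence. Unless the error bound already identifies the target, the F\"ollmer process is then minimax among all samplers. A dimension-free guarantee better than the path-space bound must therefore use more than the size of the error, for example its direction \cite{Khelifa} or the geometry of the target \cite{GMRR}.

These are worst-case statements in continuous time. The hard targets have widely separated modes, and the Lipschitz constants of their drifts are not uniformly bounded. The exact values of $\cR^\TV_d(g,L)$ and $\cM_d^\sD(L)$ for fixed $d$ remain open, as does the effect of time discretization.

\appendix

\section{Estimates for the Labeled Targets}\label{app:code}

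\begin{proof}[Proof of Lemma~\ref{lem:code}]
For both choices of $n$ we have $np\le C\bar p$. The nonzero atoms of the laws $G_\theta$ are $a_i=a+i\sqrt a$ for $0\le i<q^r$. Each equals $a(1+o(1))$.

\step{Part (a).}
Round a coordinate to $a_i$ if it lies within distance less than $\sqrt a/2$ of $a_i$, and to $0$ if there is no such $i$. Output the label of the first nonzero rounded coordinate, or $*$ if there is none. For $w\le w_0<1$, a given coordinate is rounded incorrectly with probability at most
\[
 e^{-(a-\sqrt a/2)^2/(2w_0)}+2p\,e^{-a/8}=o(p).
\]
A union bound over the $n$ coordinates proves (a).

\step{Part (b) for $w<1$.}
Both $\mu_j$ and $\nu$ give mass $1-\bar p$ to the origin. Away from the origin, the laws $G_\theta^{\otimes n}$ have disjoint supports. So $\KL(\mu_j\|\nu)=\bar pK_0$, and $H_{\mu_j,\nu}\le\bar pK_0$ by data processing.

For $w<1$, apply the decoder to both smoothed laws. In the KL divergence of the decoded laws, the labels contribute $\bar p\,(K_0+o(1))$. The symbol $*$ contributes at least $-o(\bar p)$, because $x\log(x/y)\ge x-y$. This gives the limit $1$.

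\step{Part (b) for $w>1$.}
Write $\Hel^2(P,Q)=\int(\sqrt P-\sqrt Q)^2$ and $G_\theta^w=G_\theta*\gamma_w$. The density of $\mu_j*\gamma_w$ with respect to $\nu*\gamma_w$ is at most $q$. Also, $\Hel^2$ is jointly convex and subadditive over products. Hence
\begin{equation}\label{eq:hel}
 H_{\mu_j,\nu}(w)\le\chi^2_{\mu_j,\nu}(w)\le(1+\sqrt q)^2\,n\,\max_{\theta,\theta'}\Hel^2(G^w_\theta,G^w_{\theta'}).
\end{equation}
Let $\Sigma=\sum_i\gamma_w(\cdot-a_i)$. Then $|G_\theta^w-G_{\theta'}^w|\le p\Sigma$, and $G^w_\theta\ge\gamma_w/2$ for large $a$. Since $(\sqrt x-\sqrt y)^2\le\min\{|x-y|,(x-y)^2/x\}$, we get
\[
 \Hel^2(G^w_\theta,G^w_{\theta'})\le p\sum_i\E\min\Bigl\{1,\ \frac{2p\Sigma}{\gamma_w}(a_i+\sqrt w\,z)\Bigr\},
\]
with $z$ standard normal. For fixed $z$, the logarithm of the second entry is $-\frac{a^2}2+\frac{a^2}{2w}+o(a^2)$, which tends to $-\infty$ when $w>1$. By dominated convergence the right side is $o(p)$. Then \eqref{eq:hel} gives the limit $0$.

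\step{Part (c).}
Let $\Delta_i$ be the difference of the $i$th moments of $a+\sqrt a\,\xi_\theta$ and $a+\sqrt a\,\xi_{\theta'}$. Then $\Delta_i=0$ for $i<r$, and $|\Delta_i|\le\bar a^i$ with $\bar a=a+q^r\sqrt a$. We use the identity $\int\gamma_w(\cdot-x)\,\gamma_w(\cdot-x')/\gamma_w=e^{xx'/w}$. For $w\ge4$ it gives
\[
 \Hel^2(G^w_\theta,G^w_{\theta'})\le2\int\frac{(G_\theta^w-G_{\theta'}^w)^2}{\gamma_w}
 =2p^2\sum_{i\ge r}\frac{\Delta_i^2}{i!\,w^i}\le2p^2\Bigl(\frac4w\Bigr)^re^{\bar a^2/4}.
\]
Since $p\,e^{\bar a^2/4}\to0$, part (c) follows from \eqref{eq:hel}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $f_w=(\mu*\gamma_w)/(\nu*\gamma_w)$, which takes values in $[C^{-1},C]$. Let $Y'\sim\nu*\gamma_{w/2}$ and $Y=Y'+\sqrt{w/2}\,z$, with $z$ an independent standard Gaussian vector. Then $f_w(Y)=\E[f_{w/2}(Y')\mid Y]$. Differentiating this formula gives
\[
 \nabla f_w(Y)=-\sqrt{2/w}\;\E\bigl[(f_{w/2}(Y')-1)\,(z-\E[z\mid Y])\bigm|Y\bigr].
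\]
By the Jensen and Cauchy--Schwarz inequalities,
\[
 \mathrm{FI}_{\mu,\nu}(w)=\E\frac{|\nabla f_w(Y)|^2}{f_w(Y)}\le\frac{2C}w\bigl(\E(f_{w/2}(Y')-1)^4\bigr)^{1/2}\bigl(16\,\E|z|^4\bigr)^{1/2}.
\]
Finally, $\E(f_{w/2}(Y')-1)^4\le C^2\chi^2_{\mu,\nu}(w/2)$.
\end{proof}

\section{Total Variation in Fixed Dimension}\label{app:fixed}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}(a)]
For the lower bound, take $\mu=\gamma_1$ and $u_t=\sqrt\eps\,m_te_1$. Here $m\ge0$ is a nonzero element of $C_c((0,1))$ with $\frac12m^2\le k$, and $k$ is the budget \eqref{eq:budget} for $g^\Fo$ and $L$. The output is $\gamma_1$ translated by a fixed positive multiple of $\sqrt\eps$.

For the upper bound, let $L$ vanish outside $[t_1,t_2]\subset(0,1)$. Let $\phi\ge0$ be continuous, supported in $[0,1]$, with integral $1$. For large $S$, define an admissible $g$ by
\[
 \Gamma_t=\Lambda_t+S^2\phi(S(t-t_2)).
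\]
It equals $g^\Fo$ outside $[t_2,t_3]$, where $t_3=t_2+1/S$. So $K_g(\eps L)=K:=\eps K_\Fo(L)$. Fix $(\mu,\hat b)\in\cI_d(\eps L)$ and a Borel set $E$, and put $M_t=\bP(Y_1\in E\mid\cF_t)$. The constants below do not depend on $\mu$, $\hat b$, $E$ or $S$.

\step{Step 1: Linearization.}
The following bound is a form of the adjoint estimate of \cite{GMRR}. The field $u$ vanishes outside $[t_1,t_2]$. Let $\mathcal E$ be the Girsanov density of the estimated dynamics, so that $\log\mathcal E\le\int u\cdot\rd W$. The variable $\mathcal E-1-\log\mathcal E$ is nonnegative and has mean at most $K$. Hence
\begin{equation}\label{eq:lin}
\begin{aligned}
 \bP(\hat Y_1\in E)-\mu(E)=\E[M_1(\mathcal E-1)]&\le K+\E\Bigl[M_1\int_{t_1}^{t_2}u_t(Y_t)\cdot\rd W_t\Bigr]\\
 &\le K+\sqrt{2K\,\E(M_{t_2}-M_{t_1})^2}.
\end{aligned}
\end{equation}
It suffices to show that $\E(M_{t_2}-M_{t_1})^2\to0$ as $S\to\infty$, uniformly in $\mu$ and $E$.

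\step{Step 2: Comparison with Langevin dynamics.}
Put $\bar v=v_{t_2}$ and $\rho=\mu*\gamma_{\bar v}$. On $[t_2,t_3]$, let
\[
 \rd Y'_t=\tfrac12\Gamma_t\,s_{\bar v}(Y'_t)\,\rd t+\sqrt{\Gamma_t}\,\rd W_t,\qquad Y'_{t_2}=Y_{t_2}.
\]
This is the $\rho$-reversible Langevin diffusion, run for a time $\int_{t_2}^{t_3}\Gamma\in[S,S+C]$.

The derivative $\partial_vs_v$ is $v^{-3/2}$ times a fixed polynomial in conditional moments of the Gaussian noise. So its $L^2(\mu*\gamma_v)$ norm is at most $C_dv^{-3/2}$. Also $\mu*\gamma_v\le(v'/v)^{d/2}\mu*\gamma_{v'}$ for $v\le v'$. Integrating in $v$ gives $\E|(s_{v_t}-s_{\bar v})(Y_t)|^2\le C/S^2$ on $[t_2,t_3]$. By Girsanov's theorem, the KL divergence between the path laws of $Y$ and $Y'$ on this interval is at most
\[
 \frac14\int_{t_2}^{t_3}\Bigl(\frac{\Lambda_t^2}{\Gamma_t}\,\E|s_{v_t}(Y_t)|^2+\Gamma_t\,\E|(s_{v_t}-s_{\bar v})(Y_t)|^2\Bigr)\rd t\le\frac CS .
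\]

Write $M_{t_3}=h_0(Y_{t_3})$ and let $h(y)=\E[h_0(Y'_{t_3})\mid Y'_{t_2}=y]$, which takes values in $[0,1]$. Pinsker's inequality gives
\begin{equation}\label{eq:close}
 \E|M_{t_2}-h(Y_{t_2})|\le CS^{-1/2}.
\end{equation}
Along a reversible Langevin semigroup the Dirichlet energy is nonincreasing, and its time integral is at most the squared $L^2$ norm of the initial function. Therefore $\int|\nabla h|^2\,\rd\rho\le1/S$.

\step{Step 3: Conclusion.}
By data processing for $\chi^2$, we have $\int\rho(\cdot-x)^2/\rho\le e^{|x|^2/\bar v}$. Integrating $\nabla h$ along a segment and using the Cauchy--Schwarz inequality gives
\[
 \E|h(Y_{t_2}+x)-h(Y_{t_2})|\le\min\bigl\{1,\ S^{-1/2}|x|\,e^{|x|^2/(2\bar v)}\bigr\}.
\]
On $[t_1,t_2]$ we have $\Gamma=\Lambda$, so $Y$ is there the time reversal of the heat flow \cite{HP}. Thus $Y_{t_1}-Y_{t_2}$ is independent of $Y_{t_2}$ and has law $\gamma_{v_{t_1}-\bar v}$. Averaging the last bound over $x$ with this law shows that $\E|h(Y_{t_1})-h(Y_{t_2})|\to0$, uniformly in $\mu$ and $E$. This is where $d$ must be fixed. Together with \eqref{eq:close}, it gives
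\[
 \E(M_{t_2}-M_{t_1})^2\le\E(M_{t_2}-h(Y_{t_1}))^2\le\E|M_{t_2}-h(Y_{t_1})|\to0 .
\]
Letting $S\to\infty$ in \eqref{eq:lin} proves $\inf_g\cR_d^\TV(g,\eps L)\le K$.
\end{proof}

\end{document}
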